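\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{conv1}{1}
\newtheorem*{conv2}{2}
\newtheorem*{conv3}{3}
\newtheorem*{conj*}{Conjecture}
\numberwithin{equation}{thm}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\Image{\operatorname{Im}}
\def\Spec{\operatorname{Spec}}
\def\height{\operatorname{ht}}
\def\pd{\operatorname{pd}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\fl{\operatorname{\mathsf{fl}}}
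\def\add{\operatorname{\mathsf{add}}}
\def\ext{\operatorname{\mathsf{ext}}}
\def\thick{\operatorname{\mathsf{thick}}}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\X{\mathcal X}
\def\bF{\mathbf F}
\def\Rh{\widehat R}
\begin{document}
\setlength{\baselineskip}{15pt}
\title[The number of extension-closed subcategories]{How many extension-closed subcategories are there?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 13C60, 13D07, 13D09}
\thanks{{\em Key words and phrases.} extension-closed subcategory, hypersurface, matrix factorization, fiber ring, proxy small module}
\begin{abstract}
Let $R$ be a commutative Noetherian local ring with residue field $k$.
We prove Takahashi's conjecture that the extension-closed subcategories of $\mod R$ are all trivial exactly when $R$ is an Artinian hypersurface.
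Over every other Artinian local ring, their number is $2^{\max\{|k|,\aleph_0\}}$, which is the largest possible.
The modules used in the proof also show that $R$ is a complete intersection if all $R$-modules of finite length are proxy small.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(R,\m,k)$ be a commutative Noetherian local ring, and let $\mod R$ be the category of finitely generated $R$-modules.
Following Takahashi \cite{T}, we call a subcategory of $\mod R$ {\em extension-closed} if it is stable under both extensions and direct summands.
Three such subcategories are always present and are called {\em trivial}: the zero subcategory, the subcategory $\add R$ of free modules, and $\mod R$.
The following is proposed in \cite{T}.

\begin{conj*}[Takahashi]
Every extension-closed subcategory of $\mod R$ is trivial if and only if $R$ is an Artinian hypersurface.
\end{conj*}

The ``if'' part is proved in \cite{T}, where the other part is reduced to Artinian Gorenstein rings and settled for several classes, including complete intersections and stretched rings.
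The main theorem of \cite{T} states that $k$ is outside the extension closure of $R/(x)$ whenever $xy=0$ for two members $x,y$ of a minimal generating set of $\m$.
It therefore requires a quadratic relation which factors.
One cannot hope to treat the remaining rings with thick subcategories containing $R$: Kimura \cite{K} has found Artinian Gorenstein rings, not hypersurfaces, over which these are all trivial.

Write $\Rh=Q/I$, where $(Q,\n)$ is a complete regular local ring and $I\subseteq\n^2$.
Our first result replaces the relation $xy=0$ with a matrix factorization of a relation of any order.

\begin{thmA}
Assume that $R$ is not an Artinian hypersurface.
Let $f\in I$ satisfy $f^n\notin\n I^n$ for all $n\ge1$; any nonzero element of least order in $I$ does.
Then $k$ is outside the extension closure of $R$ together with all the modules whose completions are presented over $\Rh$ by a factor of a matrix factorization of $f$.
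\end{thmA}

The theorem of \cite{T} is contained in the case of $1\times1$ matrices.
Since $I$ has a nonzero element of least order for every singular ring, Theorem A proves the conjecture.
Our main result shows that, away from hypersurfaces, there are as many subcategories as there could be.
Put $\kappa=\max\{|k|,\aleph_0\}$.

\begin{thmB}
If $R$ is not a hypersurface, then there are $\kappa$ modules of finite length, none of which lies in the extension closure of $R$ and the others, or in the thick closure of the others.
\end{thmB}

\begin{cor*}
The conjecture is true.
Moreover, if $R$ is Artinian, then the number of extension-closed subcategories of $\mod R$ is $2$ when $R$ is a field, $3$ when $R$ is any other hypersurface, and $2^\kappa$ in all remaining cases.
\end{cor*}

The modules we use have the form $D/ID$, where $D$ is a discrete valuation ring which is module-finite over $Q$.
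The closest earlier construction is due to Briggs, Grifo and Pollitz \cite[Lemmas 2.6 and 3.2]{BGP}.
For $f\in I$ of least order and $k$ infinite, they take $D$ to be the quotient of $Q$ by general regular parameters, and show that $D/ID$ has finite projective dimension over $Q/(f)$.
Their modules are already enough to deduce the conjecture, although to our knowledge this has not been observed.
We add two things: rings $D$ coming from the blow-up of $I$, which detect relations of higher order, and a criterion for the vanishing and nonvanishing of $\Tor_1^R$, which allows the subcategories to contain $R$.

The larger supply of modules also settles the problem for which the construction of \cite{BGP} was designed.

\begin{thmC}
The ring $R$ is a complete intersection if and only if every $R$-module of finite length is proxy small.
\end{thmC}

For bounded complexes in place of modules, this is a theorem of Pollitz \cite{P}, which completed work of Dwyer, Greenlees and Iyengar \cite{DGI}.
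For modules, it is proved in \cite{BGP} for rings with ``large enough cohomological support'', such as equipresented rings, and is left open in general.
Theorem C answers in turn a question of Gheibi, Jorgensen and Takahashi \cite{GJT} on quasi-projective dimension, for which partial answers are given in \cite{BGP,CHY}.

\section*{Convention}

\begin{conv1}
All rings are commutative and Noetherian, and $(R,\m,k)$ is a local ring.
Subcategories are nonempty, full and closed under isomorphism.
We write $\fl R$ for the subcategory of $\mod R$ of modules of finite length, and set $\kappa=\max\{|k|,\aleph_0\}$.
\end{conv1}

\begin{conv2}
We fix a presentation $\Rh=Q/I$ with $(Q,\n,k)$ a complete regular local ring and $I\subseteq\n^2$.
Thus $R$ is a hypersurface if $I$ is principal, and a complete intersection if $I$ is generated by a regular sequence; $I=0$ is allowed in both cases.
The Artinian hypersurfaces are the Artinian local rings with principal maximal ideal.
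We identify $R$-modules of finite length with $Q$-modules of finite length killed by $I$.
For $M\in\mod R$, $X\in\fl R$ and $Y\in\mod\Rh$, we use without mention the isomorphisms $\Tor_1^R(M,Y)\cong\Tor_1^{\Rh}(\widehat M,Y)$ and $\Tor_1^R(X,M)\cong\Tor_1^R(X,\widehat M)$.
\end{conv2}

\begin{conv3}
We denote by $\F=\bigoplus_{n\ge0}I^n/\n I^n$ the fiber ring of $I$, and by $f^*\in\F_1$ the class of an element $f\in I$.
\end{conv3}

\section{Some constructions}

In this section we construct a family of modules of finite length, and subcategories which tell them apart.
First we fix the terminology.

\begin{dfn}
Let $\X$ be a subcategory of $\mod R$ closed under direct summands.
It is {\em extension-closed} if it contains the middle term of each short exact sequence whose end terms it contains.
It is {\em thick} if it contains all terms of a short exact sequence as soon as it contains two of them.
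For a class $\mathcal S$ of modules, $\ext\mathcal S$ and $\thick\mathcal S$ denote the smallest extension-closed subcategory and the smallest thick subcategory containing $\mathcal S$.
\end{dfn}

The union of the subcategories $\ext\mathcal S'$, with $\mathcal S'\subseteq\mathcal S$ finite, is extension-closed and hence equals $\ext\mathcal S$.
Note also that $\ext\{k\}=\fl R$.

\begin{dfn}
An {\em arc} is a $Q$-algebra $D$ which is a discrete valuation ring, is finitely generated as a $Q$-module, and satisfies $ID\ne0$.
For an arc $D$ we put $X_D=D/ID$.
\end{dfn}

\begin{prop}\label{nonfree}
For each arc $D$, the $R$-module $X_D$ is nonzero and of finite length.
It is not free unless $R$ is an Artinian hypersurface.
\end{prop}

\begin{proof}
Since $D$ is module-finite over $Q$, the map $Q\to D$ is local and the residue field of $D$ is finite over $k$.
So $ID$ is a nonzero proper ideal, and the first assertion follows.
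If $X_D$ is free, then $R$ is Artinian and $R\to D/ID$ is faithfully flat.
Each ideal of $R$ is then contracted from $D/ID$, so the ideals of $R$ form a chain and $\m$ is principal.
\end{proof}

Arcs are produced by the following standard curve selection argument.

\begin{lem}\label{curve}
Let $S$ be a finitely generated $Q$-algebra which is a domain, with $\n S\ne S$.
Let $u\in\n$ be nonzero in $S$.
Then there is a $Q$-algebra homomorphism $S\to D$, where $D$ is a discrete valuation ring module-finite over $Q$ and $uD\ne0$.
\end{lem}

\begin{proof}
Let $C$ be the completion of $S$ at a maximal ideal containing $\n S$.
By the Nullstellensatz, the residue field of $C$ is finite over $k$.
The element $u$ is a regular nonunit of $C$, so it extends to a system of parameters $u,t_2,\dots,t_n$.
Choose a prime $\p\supseteq(t_2,\dots,t_n)$ with $\dim C/\p=1$.
Then $C/(\p+uC)$ is Artinian.
Hence $u\notin\p$, and $C/(\p+\n C)$ is finite-dimensional over $k$.
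As $Q$ is complete, $C/\p$ is module-finite over $Q$ by \cite[Theorem 8.4]{M}.
The normalization $D$ of the complete local domain $C/\p$ is local and module-finite over it \cite[Theorem 4.3.4]{HS}, and has the required properties.
\end{proof}

\begin{prop}\label{arc}
Let $m\ge1$, and let $u\in I^m$ be an element whose class in $\F_m$ is not nilpotent in $\F$.
Then there is an arc $D$ with $uD=I^mD$.
\end{prop}

\begin{proof}
We have $u\ne0$.
In the fraction field of $Q$, consider the finitely generated $Q$-algebra $S=Q[I^m/u]$, which is the increasing union of the modules $I^{mn}/u^n$.
If $1\in\n S$, then $u^n\in\n I^{mn}$ for some $n$, contrary to the assumption.
Thus Lemma \ref{curve} applies, and the equality $uS=I^mS$ gives $uD=I^mD\ne0$.
\end{proof}

The next lemma says that $\F$ is large enough for our purposes.

\begin{lem}\label{spread}
The space $\F_1$ contains $\height I$ elements which are algebraically independent over $k$.
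If $I$ is not principal, then it contains two such elements.
\end{lem}

\begin{proof}
Choose a prime $\p$ of $\F$ with $\dim\F/\p=\dim\F$.
The domain $\F/\p$ is generated over $k$ by the image of $\F_1$, which therefore contains a transcendence basis.
Hence $\F_1$ contains $\dim\F$ algebraically independent elements, and $\dim\F\ge\height I$ by \cite[Corollary 8.3.9]{HS}.
Suppose that $I$ is not principal.
As $Q$ is factorial, $I=aJ$ for some $a\ne0$ and some proper ideal $J$ of height at least two.
Multiplication by $a^n$ in degree $n$ identifies the fiber ring of $J$ with $\F$, so $\dim\F\ge2$.
\end{proof}

We turn to subcategories.
A {\em matrix factorization} of an element $f$ is a pair $(\phi,\psi)$ of square matrices with $\phi\psi=\psi\phi=f\cdot1$; see \cite{E}.
To deal with extensions of the residue field, we need a slightly wider notion.

\begin{dfn}
A {\em factorization modulo $I$} is a triple $\bF=(F,\phi,\psi)$, where $F$ is a free $Q$-module of finite rank and $\phi,\psi$ are commuting endomorphisms of $F$ with $\phi\psi(F)\subseteq IF$.
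We attach to it:
\begin{enumerate}[(1)]
\item
the $\Rh$-module $Y_\bF=\Coker(\phi)\otimes_Q\Rh$;
\item
the subcategory $\E(\bF)$ of all $M\in\mod R$ with $\Tor_1^R(M,Y_\bF)=0$;
\item
the subcategory $\T(\bF)$ of all $M\in\mod R$ for which the periodic complex
$$
\cdots\xrightarrow{\phi}F\otimes_Q\widehat M\xrightarrow{\psi}F\otimes_Q\widehat M\xrightarrow{\phi}F\otimes_Q\widehat M\xrightarrow{\psi}\cdots
$$
is exact.
\end{enumerate}
\end{dfn}

\begin{prop}\label{key}
Let $\bF=(F,\phi,\psi)$ be a factorization modulo $I$, and let $D$ be an arc.
Put $E=F\otimes_QD$.
\begin{enumerate}[\rm(1)]
\item
The subcategory $\T(\bF)$ is thick.
The subcategory $\E(\bF)$ is extension-closed and contains both $R$ and $\T(\bF)$.
\item
If $\phi\psi(E)=IE$, then $X_D\in\T(\bF)$.
\item
If $\phi^{-1}(IF)\subseteq\n F$ and $\phi$ is not injective on $E$, then $X_D\notin\E(\bF)$.
\end{enumerate}
\end{prop}

\begin{proof}
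Take a homomorphism $\theta:G\to F/IF$ from a free $\Rh$-module whose image is $\Ker(\phi\otimes\Rh)$.
For each $\Rh$-module $N$ we have
\begin{equation}\label{tor}
\Tor_1^{\Rh}(N,Y_\bF)\cong\Ker(\phi\otimes N)/\Image(\theta\otimes N).
\end{equation}

(1) The periodic complex is an exact functor of $M$, so $\T(\bF)$ is thick by the long exact homology sequence.
The functor $\Tor_1^R(-,Y_\bF)$ is half exact and kills $R$, so $\E(\bF)$ is extension-closed and contains $R$.
The map $\psi\otimes\Rh$ factors through $\theta$, whence $\Image(\psi\otimes N)\subseteq\Image(\theta\otimes N)$.
Now \eqref{tor} gives $\T(\bF)\subseteq\E(\bF)$.

(2) The submodule $IE$ of the free $D$-module $E$ has full rank, so $\phi$ and $\psi$ are injective on $E$.
Let $v\in E$ satisfy $\phi(v)\in IE$.
Then $\phi(v)=\phi\psi(w)$ for some $w\in E$, and hence $v=\psi(w)$.
The same holds with $\phi$ and $\psi$ interchanged.
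Thus the periodic complex on $E/IE=F\otimes_QX_D$ is exact.

(3) Let $t$ be a uniformizer of $D$.
The kernel of $\phi$ on $E$ is a nonzero direct summand of $E$, so it contains an element $v\notin tE$.
Since $IE\subseteq tE$, the class of $v$ in $E/IE$ lies in $\Ker(\phi\otimes X_D)$ but not in $t(E/IE)$.
On the other hand, the first assumption gives $\Image\theta\subseteq\n(F/IF)$, and so $\Image(\theta\otimes X_D)\subseteq t(E/IE)$.
The assertion follows from \eqref{tor}.
\end{proof}

The hypothesis on $\phi^{-1}(IF)$ will be checked by the lemma below, whose first part is well known.

\begin{lem}\label{mf}
Let $(Q',\n')$ be a local ring and $f\in Q'$.
\begin{enumerate}[\rm(1)]
\item
If $f\in\n'^2$, then there is a nonempty square matrix $\phi$ with entries in $\n'$ such that $\phi^2=f\cdot1$.
\item
Let $J$ be an ideal with $f\in J\setminus\n'J$, and let $(\phi,\psi)$ be a matrix factorization of $f$ with entries in $\n'$, acting on a free $Q'$-module $F$.
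Then $\phi^{-1}(JF)\subseteq\n'F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $f=\sum_{i=1}^ra_ib_i$ with $a_i,b_i\in\n'$.
Put $\phi_0=(0)$ and $\phi_i=\left(\begin{smallmatrix}\phi_{i-1}&a_i\cdot1\\b_i\cdot1&-\phi_{i-1}\end{smallmatrix}\right)$.
By induction $\phi_i^2=(a_1b_1+\cdots+a_ib_i)\cdot1$, and we take $\phi=\phi_r$.

(2) If $\phi(v)\in JF$, then $fv=\psi\phi(v)\in\n'JF$.
As $f\notin\n'J$, no coordinate of $v$ is a unit.
\end{proof}

\section{Main results}

For $f\in I$, let $\M(f)$ be the class of modules $M\in\mod R$ such that $\widehat M\cong\Coker(\phi)\otimes_Q\Rh$ for some matrix factorization $(\phi,\psi)$ of $f$ over $Q$.
Theorem A is the case $r=1$ of the following result.

\begin{thm}\label{first}
Assume that $R$ is not an Artinian hypersurface.
Let $f_1,\dots,f_r\in I$, with $r\ge1$, be such that $f_1^*\cdots f_r^*$ is not nilpotent in $\F$.
Then there is a nonfree module $X\in\fl R$ with $\Tor_1^R(X,M)=0$ for all $M\in\bigcup_i\M(f_i)$.
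Consequently,
$$
k\notin\ext\bigl(\{R\}\cup\M(f_1)\cup\cdots\cup\M(f_r)\bigr).
$$
\end{thm}

\begin{proof}
Proposition \ref{arc} gives an arc $D$ with $f_1\cdots f_rD=I^rD$.
Since $f_iD\subseteq ID$ for all $i$, comparing valuations shows that $f_iD=ID$ for all $i$.
Put $X=X_D$, which is nonfree by Proposition \ref{nonfree}.
Every matrix factorization of $f_i$ satisfies the hypothesis of Proposition \ref{key}(2), so $\Tor_1^R(X,M)=0$ for $M\in\M(f_i)$ by Proposition \ref{key}(1).
The modules $M$ with $\Tor_1^R(X,M)=0$ form an extension-closed subcategory.
It contains $R$, and it does not contain $k$ because $X$ is nonfree.
\end{proof}

All the relations of least order can be used at once.

\begin{cor}\label{order}
Assume that $R$ is not an Artinian hypersurface.
\begin{enumerate}[\rm(1)]
\item
Let $I\subseteq\n^d$.
Then $k$ is not in the extension closure of $R$ and all the classes $\M(f)$ with $f\in I\setminus\n^{d+1}$.
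\item
The module $k$ is not in the extension closure of $R$ and all the modules $R/(x)$ such that $x\in\m\setminus\m^2$ and $xy=0$ for some $y\in\m\setminus\m^2$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) As $R$ is not a field, $k\notin\add R$.
So it suffices to consider finitely many elements $f_1,\dots,f_r\in I\setminus\n^{d+1}$ with $r\ge1$.
The order function of $Q$ is a valuation, so $(f_1\cdots f_r)^n$ has order $drn$, whereas $\n I^{rn}\subseteq\n^{drn+1}$.
Hence $f_1^*\cdots f_r^*$ is not nilpotent, and Theorem \ref{first} applies.

(2) Lift the images of $x,y$ in $\Rh$ to elements $\tilde x,\tilde y\in\n\setminus\n^2$.
Then $\tilde x\tilde y\in I\setminus\n^3$ and $R/(x)\in\M(\tilde x\tilde y)$.
Apply (1) with $d=2$.
\end{proof}

The second assertion contains \cite[Theorem 2.6]{T}, whose hypothesis forces the embedding dimension to be at least two.
The first one proves the conjecture.

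\begin{cor}\label{conj}
The following are equivalent for every local ring $R$.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is an Artinian hypersurface.
\item
Every extension-closed subcategory of $\mod R$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
That (1) implies (2) is \cite[Proposition 1.3]{T}.
If $R$ is not Artinian, then $\fl R$ is a nontrivial extension-closed subcategory.
Let $R$ be Artinian and not a hypersurface, so that $R=Q/I$ with $I\ne0$.
Choose a nonzero $f\in I$ of least order; then $f\notin\n I$.
Take $\phi$ as in Lemma \ref{mf}(1), and put $M=\Coker(\phi)\otimes_QR$.
The entries of $\phi$ lie in $\n$, and they do not all lie in $I$ since $\phi^2=f\cdot1$.
Hence $M$ is nonfree.
By Corollary \ref{order}(1), the subcategory $\ext\{R,M\}$ omits $k$, so it is nontrivial.
\end{proof}

We now come to the main result, which contains Theorem B.
The idea is to let the relation $f$ move in a pencil, and to choose an arc on each member of the pencil.

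\begin{thm}\label{main}
Assume that $R$ is not a hypersurface.
Then there are a set $\Lambda$ of cardinality $\kappa$ and modules $X_\lambda\in\fl R$ and $Y_\lambda\in\mod\Rh$, for $\lambda\in\Lambda$, with the following properties.
\begin{enumerate}[\rm(1)]
\item
One has $\Tor_1^R(X_\mu,Y_\lambda)\ne0$ if and only if $\mu=\lambda$.
\item
For each $\lambda$, one has $X_\lambda\notin\ext\bigl(\{R\}\cup\thick\{X_\mu\mid\mu\ne\lambda\}\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{spread}, there are $f,g\in I$ such that $f^*,g^*$ are algebraically independent over $k$.
Let $\Lambda_0$ be the set of monic irreducible polynomials in $k[z]$, which has cardinality $\kappa$.
For $\lambda\in\Lambda_0$, fix a monic lift $h_\lambda\in Q[z]$ and put $Q_\lambda=Q[z]/(h_\lambda)$.
This ring is free of finite rank over $Q$, and is local with maximal ideal $\n Q_\lambda$ and residue field $k[z]/(\lambda)$.
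For $\mu\ne\lambda$ the polynomial $h_\mu$ is a unit of $Q_\lambda$, that is,
\begin{equation}\label{coprime}
(h_\lambda,h_\mu)=Q[z].
\end{equation}

We claim that for all but finitely many $\lambda\in\Lambda_0$ there are an arc $D_\lambda$ and an element $\zeta_\lambda\in D_\lambda$ such that
\begin{equation}\label{pencil}
ID_\lambda=fD_\lambda,\qquad g=\zeta_\lambda f\ \text{ in }D_\lambda,\qquad h_\lambda(\zeta_\lambda)=0.
\end{equation}
Put $S=Q[I/f]$ and $\xi=g/f\in S$.
The homomorphism $k[z]\to S/\n S$ sending $z$ to $\xi$ is injective.
Indeed, if $h\in Q[z]$ and $h(\xi)\in\n S$, then $f^nh(g/f)\in\n I^n$ for all large $n$.
This is a homogeneous relation between $f^*$ and $g^*$, so all the coefficients of $h$ are in $\n$.
By Chevalley's theorem, the image of $\Spec S/\n S\to\Spec k[z]$ is constructible.
It contains the generic point, and hence all but finitely many points.

Let $(\lambda)$ be in this image, and choose a maximal ideal of $S$ containing $\n S$ and $h_\lambda(\xi)$.
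Inside it, choose a prime $\p_\lambda$ minimal over $h_\lambda(\xi)S$.
Then $\height\p_\lambda\le1$, and the primes $\p_\lambda$ are pairwise distinct by \eqref{coprime}.
If $\p_\lambda$ contains the nonzero element $f$ of the domain $S$, then it is one of the finitely many minimal primes over $fS$.
So $f\notin\p_\lambda$ for all but finitely many $\lambda$.
For such $\lambda$, apply Lemma \ref{curve} to $S/\p_\lambda$ and $u=f$, and let $\zeta_\lambda$ be the image of $\xi$ in the resulting ring $D_\lambda$.
Since $IS=fS$, we obtain \eqref{pencil}, and the claim follows.

Let $\Lambda$ be the set of $\lambda$ as in the claim.
It has cardinality $\kappa$.
For $\lambda\in\Lambda$ put $X_\lambda=X_{D_\lambda}$ and
$$
f_\lambda=g-zf\in IQ_\lambda\subseteq(\n Q_\lambda)^2.
$$
By Lemma \ref{mf}(1), there is a matrix $\phi_\lambda$ with entries in $\n Q_\lambda$, acting on a nonzero free $Q_\lambda$-module $F_\lambda$ of finite rank, with $\phi_\lambda^2=f_\lambda\cdot1$.
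Regarding $F_\lambda$ as a free $Q$-module, we get a factorization $\bF_\lambda=(F_\lambda,\phi_\lambda,\phi_\lambda)$ modulo $I$.
Set $Y_\lambda=Y_{\bF_\lambda}$.
The class of $f_\lambda$ in
$$
IQ_\lambda/\n IQ_\lambda\cong\F_1\otimes_kk[z]/(\lambda)
$$
is $g^*\otimes1-f^*\otimes z$, which is nonzero as $f^*,g^*$ are linearly independent.
Lemma \ref{mf}(2) therefore gives
\begin{equation}\label{minimal}
\phi_\lambda^{-1}(IF_\lambda)\subseteq\n F_\lambda.
\end{equation}

Fix $\lambda,\mu\in\Lambda$.
The module $E=F_\lambda\otimes_QD_\mu$ is nonzero and free over $C=D_\mu[z]/(h_\lambda)$.
By \eqref{pencil}, the map $\phi_\lambda^2$ acts on $E$ as multiplication by $f\cdot(\zeta_\mu-z)$, and
$$
C/(\zeta_\mu-z)\cong D_\mu/(h_\lambda(\zeta_\mu)).
$$
If $\mu\ne\lambda$, then $h_\lambda(\zeta_\mu)$ is a unit by \eqref{coprime} and \eqref{pencil}.
Hence $\zeta_\mu-z$ is a unit of $C$, and $\phi_\lambda^2(E)=fE=IE$.
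Proposition \ref{key}(2) shows that $X_\mu\in\T(\bF_\lambda)$.
If $\mu=\lambda$, then $C/(\zeta_\lambda-z)\cong D_\lambda$.
So the cokernel of $\phi_\lambda^2$ on $E$ has positive rank over $D_\lambda$, and $\phi_\lambda$ is not injective on $E$.
By \eqref{minimal} and Proposition \ref{key}(3), we get $X_\lambda\notin\E(\bF_\lambda)$.

Both assertions now follow from Proposition \ref{key}(1): the extension-closed subcategory $\E(\bF_\lambda)$ contains $R$ and the thick subcategory $\T(\bF_\lambda)$, which contains $X_\mu$ for every $\mu\ne\lambda$.
\end{proof}

\begin{cor}\label{count}
Assume that $R$ is not a hypersurface.
\begin{enumerate}[\rm(1)]
\item
Exactly $2^\kappa$ extension-closed subcategories of $\mod R$ are contained in $\fl R$.
The same holds for thick subcategories.
\item
At least $2^\kappa$ extension-closed subcategories of $\mod R$ contain $R$ but not $k$.
\end{enumerate}
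\end{cor}

\begin{proof}
For $\Phi\subseteq\Lambda$, consider $\thick\{X_\mu\mid\mu\in\Phi\}$ and $\ext(\{R\}\cup\{X_\mu\mid\mu\in\Phi\})$.
By Theorem \ref{main}(2), each of them contains $X_\lambda$ exactly when $\lambda\in\Phi$, and hence determines $\Phi$.
The first is contained in $\fl R$.
The second omits $k$ when $\Phi\ne\Lambda$, since $\ext\{k\}=\fl R$.
This gives the lower bounds.
Each module of finite length is presented by a finite matrix over some $R/\m^n$, a ring with at most $\kappa$ elements.
So $\fl R$ has at most $\kappa$ isomorphism classes and at most $2^\kappa$ subcategories.
\end{proof}

For Artinian rings we obtain a complete answer to the question in the title.

\begin{cor}\label{artin}
Let $R$ be an Artinian local ring.
The number of extension-closed subcategories of $\mod R$ is
$$
\begin{cases}
2&\text{if $R$ is a field,}\\
3&\text{if $R$ is a hypersurface and not a field,}\\
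2^\kappa&\text{if $R$ is not a hypersurface.}
\end{cases}
$$
Moreover, $R$ is a hypersurface if and only if $\Tor_1^R(M,N)\ne0$ for all nonfree $M,N\in\mod R$.
\end{cor}

\begin{proof}
The count follows from Corollaries \ref{conj} and \ref{count}(1).
Let $R$ be a hypersurface and $N$ nonfree.
The modules $M$ with $\Tor_1^R(M,N)=0$ form an extension-closed subcategory containing $R$ and omitting $k$, which must be $\add R$.
If $R$ is not a hypersurface, take $M=X_\mu$ and $N=Y_\lambda$ with $\mu\ne\lambda$.
By Theorem \ref{main}(1), both are nonfree and $\Tor_1^R(M,N)=0$.
\end{proof}

Here is an instance of the construction in which the two relations of the pencil have different orders.

\begin{ex}
Let $R=k[[x,y]]/(x^2,xy^2,y^3)$.
For $\lambda\in k\setminus\{0\}$, make $D_\lambda=k[[t]]$ into an arc by $x\mapsto\lambda^2t^3$ and $y\mapsto\lambda t^2$.
Then $X_\lambda=X_{D_\lambda}=k[[t]]/(t^6)$ is generated over $R$ by two elements.
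The matrices
$$
\phi_\lambda=\begin{pmatrix}x&\lambda y^2\\y&x\end{pmatrix},\qquad
\psi_\lambda=\begin{pmatrix}x&-\lambda y^2\\-y&x\end{pmatrix}
$$
form a matrix factorization of $x^2-\lambda y^3$, whose image in $D_\mu$ is $\mu^3(\mu-\lambda)t^6$.
Let $Y_\lambda$ be the cokernel of $\phi_\lambda$ over $R$.
Proposition \ref{key} and Lemma \ref{mf}(2) show that $\Tor_1^R(X_\mu,Y_\lambda)$ is nonzero precisely when $\mu=\lambda$.
\end{ex}

\begin{rem}
(1) The two families in Corollary \ref{count} cannot be merged into a family of thick subcategories containing $R$.
By \cite[Corollary 1.4]{K}, if $R$ is an Artinian Gorenstein $k$-algebra with $\m^3=0$ and embedding dimension at least three, then the only such subcategories are $\add R$ and $\mod R$.

(2) The extension closure in Corollary \ref{order}(2) cannot be replaced with the resolving closure, as was asked in \cite[Question 2.10]{T}.
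Over $R=k[[x,y]]/(x,y)^2$, the first syzygy of $R/(x)$ is isomorphic to $k$.
\end{rem}

\section{An application to complete intersections}

In this section we prove Theorem C.
For $M\in\mod R$, let $\langle M\rangle$ be the smallest triangulated subcategory of the bounded derived category $\mathsf D^{\rm b}(\mod R)$ which contains $M$ and is closed under direct summands.
The module $M$ is {\em proxy small} \cite{DGI} if $\langle M\rangle$ contains a perfect complex with the same support as $M$.
We follow the strategy of \cite{P,BGP}, which tests proxy smallness by projective dimensions over hypersurfaces; the new ingredient is Proposition \ref{arc}.

Fix a flat local homomorphism $Q\to\widetilde Q$ such that $\n\widetilde Q$ is the maximal ideal of $\widetilde Q$ and $\widetilde Q/\n\widetilde Q$ is an algebraic closure $\overline k$ of $k$.
Such a homomorphism exists (see \cite[\S2]{AB}), and $\widetilde Q$ is regular.
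We use three known results.
\begin{enumerate}[(a)]
\item
(Auslander--Buchsbaum; \cite[Theorem 19.8]{M}.)
Over a local ring, the annihilator of a finitely generated module of finite projective dimension either is zero or contains a regular element.
\item
(Avramov; \cite[\S3]{Av}, see also \cite[Theorem 2.5]{AB}.)
Let $f_1,\dots,f_c\in\n$ be a regular sequence, and let $M$ be a finitely generated module of infinite projective dimension over $Q/(f_1,\dots,f_c)$.
Then there are $b_1,\dots,b_c\in\widetilde Q$, not all in $\n\widetilde Q$, such that $M\otimes_Q\widetilde Q$ has infinite projective dimension over $\widetilde Q/(\sum_ib_if_i)$.
\item
(Hopkins--Neeman; \cite{N}.)
If $K$ and $P$ are perfect complexes with the same support, then $K$ is obtained from $P$ by finitely many shifts, cones and direct summands.
\end{enumerate}

\begin{thm}\label{proxy}
If $R$ is not a complete intersection, then there is an arc $D$ such that $X_D$ is not proxy small.
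\end{thm}

\begin{proof}
Put $c=\height I\ge1$.
By Lemma \ref{spread}, choose $f_1,\dots,f_c\in I$ with $f_1^*,\dots,f_c^*$ algebraically independent over $k$.
We may assume that $f_1,\dots,f_c$ is a regular sequence.
Indeed, suppose that $f_1,\dots,f_{i-1}$ is regular and $i\le c$.
The associated primes of $Q/(f_1,\dots,f_{i-1})$ have height $i-1$, so none of them contains $\n I$.
By prime avoidance \cite[Theorem 124]{Ka}, some element of $f_i+\n I$ lies outside all of them, and we replace $f_i$ with it.

Put $B=Q/(f_1,\dots,f_c)$.
The annihilator $IB$ of the $B$-module $\Rh$ is nonzero, because $R$ is not a complete intersection, and it has height zero.
Thus $\pd_B\Rh=\infty$ by (a).
Take $b_1,\dots,b_c$ as in (b) for $M=\Rh$, and set
$$
f=\textstyle\sum_ib_if_i,\qquad A=\widetilde Q/(f),\qquad\widetilde R=\widetilde Q/I\widetilde Q.
$$
Then $\widetilde R$ is flat over $R$, and $\pd_A\widetilde R=\infty$.

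We construct an arc $D$ with $\pd_A(X_D\otimes_R\widetilde R)<\infty$.
Let $k'\subseteq\overline k$ be the field generated over $k$ by the residues $\overline b_i$, and let $m=[k':k]$.
The determinant of multiplication by $\sum_iT_i\otimes\overline b_i$ on $k[T_1,\dots,T_c]\otimes_kk'$ is a form $\overline N\in k[T_1,\dots,T_c]$ of degree $m$.
It is nonzero, since its coefficient of $T_i^m$ is the norm of $\overline b_i$.
Lift it to a form $N$ of degree $m$ over $Q$.
The class of $u=N(f_1,\dots,f_c)\in I^m$ in $\F_m$ is a nonzero element of the polynomial ring $k[f_1^*,\dots,f_c^*]$, so it is not nilpotent.
Proposition \ref{arc} gives an arc $D$ with $uD=I^mD$.

Let $t$ be a uniformizer of $D$ and $l=D/tD$.
Write $ID=wD$ and $f_i=\zeta_iw$ with $w,\zeta_i\in D$.
As $u=w^mN(\zeta_1,\dots,\zeta_c)$ in $D$, the element $N(\zeta_1,\dots,\zeta_c)$ is a unit.
By the definition of $\overline N$, this means that $\sum_i\overline\zeta_i\otimes\overline b_i$ is a unit of $l\otimes_kk'$, and hence of $l\otimes_k\overline k$.
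The ring $E=D\otimes_Q\widetilde Q$ is module-finite over $\widetilde Q$, and a power of $t$ lies in $\n E$.
So $t$ is in the Jacobson radical of $E$.
Since $E/tE=l\otimes_k\overline k$, the element $\sum_i\zeta_i\otimes b_i$ is a unit of $E$.
Therefore $f$ is a unit multiple of $w$ in $E$.
As $E$ is flat over $D$, the element $f$ is $E$-regular, and
$$
X_D\otimes_R\widetilde R\cong E/IE=E/fE.
$$
Reducing a finite free resolution of $E$ over $\widetilde Q$ modulo $f$, we get a finite free resolution of this module over $A$, as desired.

Suppose that $X_D$ is proxy small.
By (c), the Koszul complex $K$ on a generating set of $\m$ belongs to $\langle X_D\rangle$.
Applying the exact functor $-\otimes_R\widetilde R$ and restricting scalars to $A$, we see that $K\otimes_R\widetilde R$ is perfect over $A$.
This complex is $K'\otimes_A\widetilde R$, where $K'$ is a Koszul complex on elements of the maximal ideal of $A$.
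As $\overline k\otimes_AK'$ has zero differential, $\overline k\otimes_A^{\mathbf L}\widetilde R$ is a direct summand of $\overline k\otimes_A^{\mathbf L}(K'\otimes_A\widetilde R)$, and so has bounded homology.
This contradicts $\pd_A\widetilde R=\infty$.
\end{proof}

A nonzero module $M\in\mod R$ has {\em finite quasi-projective dimension} if there is a nonexact bounded complex of finitely generated free modules whose homology modules are finite direct sums of copies of $M$; see \cite{GJT}.

\begin{cor}
The following are equivalent for every local ring $R$.
\begin{enumerate}[\rm(1)]
\item
The ring $R$ is a complete intersection.
\item
Every module in $\mod R$ is proxy small.
\item
Every module in $\fl R$ is proxy small.
\item
Every nonzero module in $\mod R$ has finite quasi-projective dimension.
\item
Every nonzero module in $\fl R$ has finite quasi-projective dimension.
\end{enumerate}
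\end{cor}

\begin{proof}
That (1) implies (2) is known from \cite{DGI,P}.
Over a complete intersection every module has finite complete intersection dimension \cite{AGP}, and such modules have finite quasi-projective dimension by \cite{DFG}; so (1) implies (4).
Clearly (2) implies (3), and (4) implies (5).
A complex as in the definition above is perfect, lies in $\langle M\rangle$ and has the same support as $M$, so (5) implies (3).
Finally, (3) implies (1) by Theorem \ref{proxy}.
\end{proof}

Our count does not cover hypersurfaces of positive dimension.
If $\mod R$ has only finitely many extension-closed subcategories, then $R$ is a hypersurface by Corollary \ref{count}.
Also $\dim R\le1$, because the modules supported in a given closed subset of $\Spec R$ form such a subcategory, and $\Spec R$ is infinite when $\dim R\ge2$.
The following question is what remains; for related classifications concerning maximal Cohen--Macaulay modules, see \cite{IT}.

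\begin{ques}
For which one-dimensional hypersurfaces $R$ does $\mod R$ have only finitely many extension-closed subcategories?
\end{ques}

\end{document}
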